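\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\CC{\mathbb C}
\def\inv{^{-1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Step}{Step}}

\numberwithin{equation}{section}

\title[Recovering a groupoid from its Steinberg algebra]{Recovering a Groupoid from its Steinberg Algebra without the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Steinberg algebra of a free minimal Cantor action determines the transformation groupoid up to equivalence, with no diagonal subalgebra given, for a wide class of groups and actions. The actions are those we call dispersive. Every minimal Cantor action of an infinite finitely generated group has a dispersive minimal extension, and no invariant measure is required.

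If one of the two acting groups has finite Assouad--Nagata dimension, or more generally satisfies property~A with subexponential control, then the complex algebras are stably $*$-isomorphic if and only if the actions are Kakutani equivalent. This covers higher rank lattices and mapping class groups. If one of the groups is hyperbolic or has subexponential growth, then the same conclusion follows from Morita equivalence over any field. In particular, within this class of actions, the $*$-algebra determines $SL_d(\mathbb Z)$, $d\geq 3$, up to finite index and finite kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The convolution algebra $K\mathscr G$ of an ample groupoid $\mathscr G$ was introduced by Steinberg~\cite{St}, and independently in~\cite{CFST}. In~\cite{St} it serves to translate questions about inverse semigroup algebras into dynamics. It is natural to ask how much of the dynamics can be read back from the algebra. If the diagonal subalgebra $K\mathscr G^0$ is given as part of the data, then $\mathscr G$ can be reconstructed under mild hypotheses~\cite{ABHS,CR,StDiag}. Over $\mathbb Z$ and similar rings, every $*$-isomorphism preserves the diagonal~\cite{Carlsen,Rigby,StNote}. Over a field this mechanism is lost, since there are usually many projections outside the diagonal. The $C^*$-completion can forget almost everything: for many non-amenable groups, the crossed products of free minimal amenable actions are classified by $K$-theory~\cite{GGKN}.

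In this paper we recover the groupoid, up to equivalence, from the algebra alone. We consider free minimal actions of finitely generated groups on the Cantor set that are \emph{dispersive}. Roughly, this means that the pattern seen on a ball with $N$ elements does not come close to repeating within the nearest $e^{\kappa N}$ points of the orbit. The condition passes to extensions, and every minimal Cantor action has a minimal extension satisfying it. So it is met by all sufficiently large actions, whether or not they are amenable or preserve a measure.

There are two main results, each about a pair of dispersive minimal actions. Theorem~\ref{starthm} says that the complex algebras are stably $*$-isomorphic precisely when the actions are Kakutani equivalent, provided that one of the groups has property~A with subexponential control. This includes $SL_d(\mathbb Z)$, all irreducible higher rank lattices, mapping class groups, Coxeter groups and polycyclic groups. The other group is arbitrary, and turns out to be quasi-isometric to the first. Theorem~\ref{moritathm} dispenses with the involution and allows any field, provided that one of the groups is hyperbolic or has subexponential growth. These statements are topological counterparts of the uniqueness theorems for Cartan subalgebras of $\mathrm{II}_1$ factors, such as~\cite{PV}. We do not know of published results of this kind over a field for these groups.

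We do not solve the reconstruction problem in general. Our proofs use dispersiveness of both actions, and for groups such as $SL_d(\mathbb Z)$ they use the involution. They say nothing about groupoids with isotropy, and in particular nothing about the classification of Leavitt path algebras.

Our approach is through representation theory. Steinberg calls a simple module spectral if the diagonal has an eigenvector in it, and shows that such modules are induced from isotropy groups~\cite{St}. We show that a module that is spectral for one groupoid structure on the algebra is spectral for the other. The point is that a vector of small support, on which a large pattern is already almost determined, cannot be split by any further idempotent of the diagonal. Geometry is needed only to find one such vector. For $*$-isomorphisms we find it by operator norm localization~\cite{CTWY}, as \v Spakula and Willett do in their work on Roe algebras~\cite{SW}, and improve it by an iteration in the spirit of approximate ground state projections~\cite{AKLV}. For hyperbolic groups we find it by a rank argument modeled on Nisan's lower bound for noncommutative computation~\cite{Nisan}.

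Section~\ref{secalg} fixes notation and describes the orbit modules. Section~\ref{secdisp} constructs dispersive actions. Section~\ref{seccompare} proves the lemma on splitting vectors, and shows that continuous families of eigenvectors yield an equivalence of groupoids. The last two sections produce the eigenvectors, first over an arbitrary field and then in Hilbert space.

\section{Transformation groupoids and their algebras}\label{secalg}
Throughout, $K$ is a field and $\Gamma,\Lambda$ are infinite groups with fixed finite symmetric generating sets. We write $|g|$ for word length and $\Gamma_r$ for the ball of radius $r$ about $1$. All actions are by homeomorphisms of the Cantor set.

Let $\Gamma$ act freely on $X$. The algebra $A=K(\Gamma\ltimes X)$ consists of the finite sums $\sum_g f_gu_g$, where the $f_g\colon X\to K$ are locally constant and $u_g$ is the characteristic function of the slice $\{g\}\times X$. One has $u_g\chi_Uu_g\inv=\chi_{gU}$. Denote by $M_\infty(A)$ the algebra of $\mathbb N\times\mathbb N$ matrices over $A$ with finitely many non-zero entries, and by $e_{ij}$, with $i,j\geq1$, the matrix units. When $K=\CC$ this is a $*$-algebra. Two algebras are \emph{stably ($*$-)isomorphic} if their infinite matrix algebras are ($*$-)isomorphic.

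\begin{Def}[Propagation]
The \emph{propagation} $|a|_\Gamma$ of $a\in M_\infty(A)$ is the least $s\geq 0$ such that every entry of $a$ has the form $\sum_{|g|\leq s}f_gu_g$.
\end{Def}

Clearly $|ab|_\Gamma\leq |a|_\Gamma+|b|_\Gamma$ and $|a+b|_\Gamma\leq\max\{|a|_\Gamma,|b|_\Gamma\}$.

\begin{Def}[Kakutani equivalence]
Two minimal actions are \emph{Kakutani equivalent} if the reductions of their transformation groupoids to some non-empty clopen sets are isomorphic as topological groupoids.
\end{Def}

Kakutani equivalent groupoids become isomorphic after taking the product with the full equivalence relation on $\mathbb N$~\cite{CRS}. Hence their algebras are stably isomorphic, and stably $*$-isomorphic if $K=\CC$. Groups with Kakutani equivalent free minimal actions are quasi-isometric~\cite{Li}.

For $x\in X$, let $V_x$ be the vector space with basis $\delta_{z,i}$, where $z\in\Gamma x$ and $i\geq1$. It is an $M_\infty(A)$-module via
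\[(fu_g\otimes e_{ij})\delta_{z,j'}=\begin{cases} f(gz)\delta_{gz,i} & j'=j\\ 0&\text{else.}\end{cases}\]
This is the stabilization of the module induced from the trivial isotropy group at $x$, in the sense of~\cite{St}. Give the orbit the metric $\dist(z,gz)=|g|$. For $a\neq 0$, the number $|a|_\Gamma$ is the largest distance across which $a$ has a non-zero matrix coefficient in some $V_x$.

We work in two settings at once. In the \emph{algebraic setting}, $H_x=V_x$. In the \emph{Hilbertian setting}, $K=\CC$ and $H_x$ is the Hilbert space with orthonormal basis $\delta_{z,i}$. There, modules are $*$-representations, irreducible means topologically irreducible, and isomorphisms are unitary.

\begin{Def}[Eigenvector]
A non-zero vector $\psi$ in a module is a \emph{$\Gamma$-eigenvector at $x\in X$} if $(f\otimes e_{11})\psi=f(x)\psi$ for all locally constant $f$.
\end{Def}

By Stone duality, a non-zero vector $\psi$ fixed by $1\otimes e_{11}$ is an eigenvector at some point if and only if $(\chi_U\otimes e_{11})\psi\in\{0,\psi\}$ for all clopen sets $U$.

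\begin{Lemma}\label{orbitmodules}
In either setting:
\begin{enumerate}
\item $H_x$ is irreducible;
\item the $\Gamma$-eigenvectors of $H_x$ are the non-zero multiples of the $\delta_{z,1}$, and $\delta_{z,1}$ is an eigenvector at $z$;
\item an irreducible module with a $\Gamma$-eigenvector at $x$ is isomorphic to $H_x$.
\end{enumerate}
Consequently, $H_x\cong H_{x'}$ if and only if $x'\in\Gamma x$.
\end{Lemma}
\begin{proof}
The elements $f\otimes e_{ii}$ act on the basis vectors by distinct characters. This gives (2), and shows that every non-zero (closed) submodule contains a basis vector. The $u_g\otimes e_{ij}$ carry any basis vector to any other, which gives (1). If $\psi$ is an eigenvector at $x$, then the $f\otimes e_{jj}$ act on the vectors $(u_g\otimes e_{i1})\psi$ by distinct characters. These vectors are therefore independent, and in the Hilbertian setting they are orthogonal and of equal norm. They span a copy of $V_x$, and (3) follows.
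\end{proof}

To compare different points, identify $\delta_{gx,i}\in H_x$ with $(g,i)$. Every $H_x$ then becomes the same space $H$ of functions on $\Gamma\times\mathbb N$. We give $H$ the discrete topology in the algebraic setting, and the norm topology in the Hilbertian one. Write $\pi_x$ for the resulting representation on $H$. For finitely supported $\xi$, the map $x\mapsto\pi_x(a)\xi$ is locally constant. In the Hilbertian setting $\|\pi_x(a)\|$ is bounded in $x$. So in both settings $(x,\xi)\mapsto\pi_x(a)\xi$ is continuous. The modules $H_{gx}$ and $H_x$ coincide, and the change of coordinates from $gx$ to $x$ is given by $(\rho_g\xi)(k,i)=\xi(kg\inv,i)$.

\section{Dispersive actions}\label{secdisp}
Let $c\colon X\to\Sigma$ be a continuous map to a finite set. The \emph{$r$-pattern} of $x\in X$ is the map $\Gamma_r\to\Sigma$ given by $k\mapsto c(kx)$.

\begin{Def}[Dispersive action]\label{dispersive}
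An action of $\Gamma$ on $X$ is \emph{dispersive} if there are a continuous map $c\colon X\to\Sigma$ to a finite set and a constant $0<\kappa\leq1$ with the following property. Let $s(r)$ be the largest integer $s$ with $|\Gamma_s|\leq e^{\kappa|\Gamma_r|}$. Then for all sufficiently large $r$, all $x\in X$ and all $1\neq g\in\Gamma_{s(r)}$, the $r$-patterns of $x$ and $gx$ differ in at least $\kappa|\Gamma_r|$ places.
\end{Def}

A dispersive action is free, and every extension of a dispersive action is dispersive.

\begin{Lemma}\label{growth}
One has $|\Gamma_r|=O(s(r))$ and $r=o(s(r))$. If $\Gamma$ has subexponential growth, then $|\Gamma_r|=o(s(r))$. Otherwise, there is $\gamma>0$ with $s(r)\geq e^{\gamma r}$ for all large $r$.
\end{Lemma}
\begin{proof}
By maximality, $\kappa|\Gamma_r|<\log|\Gamma_{s(r)+1}|$. The right hand side is $O(s(r))$ in general, and is $o(s(r))$ if the growth is subexponential. Since $|\Gamma_r|>r$, all the statements follow.
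\end{proof}

The next proof adapts the construction of free subshifts by Aubrun, Barbieri and Thomass\'e~\cite{ABT}.

\begin{Prop}\label{existence}
Every minimal action of $\Gamma$ has a minimal dispersive extension.
\end{Prop}
\begin{proof}
Take $\kappa=1/2$ and a set $\Sigma$ of cardinality $q\geq(2e^4)^4$. Let $\Gamma$ act on $\Sigma^\Gamma$ by $(gx)(k)=x(kg)$, and put $c(x)=x(1)$. Let $r\geq1$ and $N=|\Gamma_r|$. For $1\neq g\in\Gamma_{s(r)}$ and $t\in\Gamma$, let $E_{r,g,t}$ be the event, for the uniform product measure, that $x(kt)=x(kgt)$ for more than $N/2$ elements $k\in\Gamma_r$.

For $S\subseteq\Gamma_r$, the edges $(k,kg)$ with $k\in S$ form disjoint paths and cycles of length at least two. So they contain a forest with at least $|S|/2$ edges. It follows that $E_{r,g,t}$ has probability at most $2^Nq^{-N/4}\leq e^{-4N}$. This event depends on at most $2N$ coordinates, and each coordinate is involved in at most $2Ne^{N/2}$ events with the given $r$.

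Assign to $E_{r,g,t}$ the weight $e^{-3N}$. The events involving a given coordinate have total weight at most $\sum_{N\geq1}2Ne^{-5N/2}<1/4$. Since $1-\lambda\geq e^{-2\lambda}$ for $0\leq\lambda\leq1/2$, the product of $1-\lambda$ over the weights $\lambda$ of the events sharing a coordinate with $E_{r,g,t}$ is at least $e^{-N}$. Thus the asymmetric Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS} applies to every finite family of these events. By compactness, the subshift $\Omega$ of points avoiding all of them is non-empty.

If $X_0$ is a minimal system, then any minimal subsystem of $X_0\times\Omega$ is a dispersive extension of $X_0$. Being infinite and minimal, it is a Cantor set.
\end{proof}

Notice that if the given action is amenable, or has no invariant probability measure, then the same is true of the extension.

\section{Two groupoid structures on one algebra}\label{seccompare}
Fix from now on minimal dispersive actions of $\Gamma$ on $X$ and of $\Lambda$ on $Y$, together with a $K$-algebra isomorphism
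\[M_\infty(K(\Lambda\ltimes Y))\cong M_\infty(K(\Gamma\ltimes X)).\]
In the Hilbertian setting we assume that it preserves the involution. We identify the two sides and call the result $\mathbb A$. Thus $\mathbb A$ has two propagation functions, $|\cdot|_\Gamma$ and $|\cdot|_\Lambda$, and two families of orbit modules, $H_x$ with $x\in X$ and $H'_y$ with $y\in Y$. The symbols $c,\Sigma,\kappa,s$ will refer to the action on $Y$. Everything that we prove also holds with the two actions exchanged.

Using the matrix units of the $\Lambda$-structure, put $q_Z=\chi_Z\otimes e_{11}$ for $Z\subseteq Y$ clopen, $p=q_Y$, and $v_h=u_h\otimes e_{11}$ for $h\in\Lambda$. Choose $n$ so that, in the $\Gamma$-structure, $p$ lies in the upper left $n\times n$ block. Then so does all of $p\mathbb Ap$. For $x\in X$ and $D\geq1$, set
\[W_x(D)=\operatorname{span}\{\delta_{gx,i}\mid |g|\leq D,\ i\leq n\}\subseteq H_x.\]
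For $h\in\Lambda$, $\sigma\in\Sigma$ and $w\colon\Lambda_r\to\Sigma$, define
\[e_{h,\sigma}=v_{h\inv}q_{c\inv(\sigma)}v_h,\qquad q_w=\prod_{h\in\Lambda_r}e_{h,w(h)}.\]
These are the idempotents $q_Z$ for the sets on which $c(hy)=\sigma$, respectively on which the $r$-pattern is $w$.

\subsection{Splitting vectors}

\begin{Lemma}\label{lengths}
There is a constant $C_1\geq 1$ such that $|e_{h,\sigma}|_\Gamma\leq C_1(|h|+1)$ and $|q_w|_\Gamma\leq C_1|\Lambda_r|$ for all $h$, $\sigma$, $r$ and $w\colon \Lambda_r\to\Sigma$.
\end{Lemma}
\begin{proof}
Consider the finite set consisting of the $q_{c\inv(\sigma)}$ and the $v_t$ with $t\in\Lambda_1$. The element $e_{h,\sigma}$ is a product of $2|h|+1$ of its members. Traversing a spanning tree of $\Lambda_r$, we obtain a sequence $1=h_0,h_1,\ldots,h_L=1$ that runs through $\Lambda_r$, with $h_{j+1}h_j\inv\in\Lambda_1$ and $L\leq2|\Lambda_r|$. Multiplying the $e_{h_j,w(h_j)}$ along this sequence expresses $q_w$ as a product of at most $5|\Lambda_r|$ members of the set.
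\end{proof}

\begin{Lemma}\label{localops}
There is a constant $C_2$ with the following property. For all $x\in X$, all integers $D\geq1$ and all linear maps $T\colon W_x(D)\to W_x(D)$, there is $a\in\mathbb A$ with $|a|_\Lambda\leq C_2D$ that restricts to $T$. In the Hilbertian setting, one can choose $a$ to have norm $\|T\|$ on $H_x$.
\end{Lemma}
\begin{proof}
Let $s_X$ be the function in Definition~\ref{dispersive} for the action on $X$. Among the radii for which that definition applies, let $t$ be the least with $s_X(t)\geq2D$. By minimality of $t$, Lemma~\ref{growth} and the inequality $|\Gamma_t|\leq|\Gamma_1||\Gamma_{t-1}|$, we have $|\Gamma_t|=O(D)$.

Let $P$ be the set of points with the same $t$-pattern as $x$. Then $gP\cap P=\emptyset$ for $1\neq g\in\Gamma_{2D}$. Hence, in the $\Gamma$-structure, the elements
\[u_g\chi_Pu_{g'}\inv\otimes e_{ij}\qquad(g,g'\in\Gamma_D,\ i,j\leq n)\]
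form a system of matrix units, and they act on $W_x(D)$ as the standard ones. By the proof of Lemma~\ref{lengths}, each is a product of $O(|\Gamma_t|+D)$ members of a finite set that does not depend on $x$ or $D$. So each has $\Lambda$-propagation $O(D)$. Let $a$ be the linear combination corresponding to $T$. The statement about norms holds because $*$-representations of a matrix algebra are contractive.
\end{proof}

Say that a clopen set $Q\subseteq Y$ is \emph{$s$-separated} if $hQ\cap Q=\emptyset$ for all $1\neq h\in\Lambda_s$. The following lemma is the heart of the matter.

\begin{Lemma}\label{nosplit}
Let $Q$ be $s$-separated and let $Z\subseteq Y$ be clopen. Suppose that $p\psi=\psi$ and that $\psi,q_Z\psi\in W_x(D)$, where $C_2D\leq s$.
\begin{enumerate}
\item If $q_Q\psi=\psi$, then $q_Z\psi\in\{0,\psi\}$.
\item In the Hilbertian setting, if $\|\psi\|=1$ and $\|\psi-q_Q\psi\|\leq\lambda$, then
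\[\min\{\|q_Z\psi\|,\|\psi-q_Z\psi\|\}\leq3\lambda.\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\psi_1=q_Z\psi$ and $\psi_2=\psi-\psi_1=q_{Y\setminus Z}\psi$. The sets $Q\setminus Z$ and $h(Q\cap Z)$ are disjoint for every $h\in\Lambda_s$, including $h=1$. Therefore,
\begin{equation}\label{vanishing}
q_{Q\setminus Z}\,a\,q_{Q\cap Z}=0\quad\text{whenever}\quad|a|_\Lambda\leq s.
\end{equation}
For (1), suppose that $\psi_1\neq0$. Lemma~\ref{localops} provides $a$ with $|a|_\Lambda\leq s$ and $a\psi_1=\psi_2$. Applying \eqref{vanishing} to $\psi$ yields $\psi_2=0$.

For (2), Lemma~\ref{localops} provides a contraction $a$ with $|a|_\Lambda\leq s$ and $\langle a\psi_1,\psi_2\rangle=\|\psi_1\|\|\psi_2\|$. By \eqref{vanishing}, we have $\langle aq_Q\psi_1,q_Q\psi_2\rangle=0$. Also $\|\psi_i-q_Q\psi_i\|\leq\lambda$, because the projections involved commute. Thus $\|\psi_1\|\|\psi_2\|\leq2\lambda$. One of the two norms is at least $1/\sqrt2$, and so the other is at most $3\lambda$.
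\end{proof}

\subsection{From eigenvectors to equivalences}

\begin{Def}[Eigenfield]
An \emph{eigenfield over $X$} consists of a non-empty clopen set $U\subseteq X$ and a continuous map $x\mapsto\psi_x$ from $U$ to $H$ such that $\psi_x$ is a $\Lambda$-eigenvector of $\pi_x$ for each $x\in U$. Eigenfields over $Y$ are defined by exchanging the two actions.
\end{Def}

\begin{Prop}\label{equivalence}
If there are eigenfields over both $X$ and $Y$, then the two actions are Kakutani equivalent.
\end{Prop}
\begin{proof}
Let $(\psi_x)_{x\in U}$ be an eigenfield, with $\psi_x$ an eigenvector at $\eta(x)\in Y$. In the Hilbertian setting, normalize the $\psi_x$. For $Z$ clopen, $\pi_x(q_Z)\psi_x$ is continuous in $x$, and equals $\psi_x$ or $0$ according to whether $\eta(x)\in Z$ or not. So $\eta$ is continuous. By Lemma~\ref{orbitmodules}, $H_x\cong H'_{\eta(x)}$. Hence, for $x,x'\in U$,
\begin{equation}\label{orbits}
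x'\in\Gamma x\iff\eta(x')\in\Lambda\eta(x).
\end{equation}
The same lemma shows that two $\Lambda$-eigenvectors of $H_x$ are proportional if and only if they are eigenvectors at the same point. In the Hilbertian setting they are otherwise orthogonal.

\begin{Step}
After shrinking $U$, the map $\eta$ is injective.
\end{Step}
Fix $x_0\in U$. Shrink $U$ around $x_0$ so that $\psi_x=\psi_{x_0}$ on $U$ in the algebraic setting, and $\|\psi_x-\psi_{x_0}\|\leq1/4$ on $U$ in the Hilbertian one. If $\eta(x)=\eta(x')$, then $x'=gx$ for some $g$, and $\rho_g\psi_{gx}$ is proportional to $\psi_x$. In the algebraic setting, $\rho_g$ then preserves the finite support of $\psi_{x_0}$. In the Hilbertian setting, $|\langle\rho_g\psi_{x_0},\psi_{x_0}\rangle|\geq1/2$. Either way, $g$ lies in a finite set $F$ depending only on $\psi_{x_0}$. By freeness, we may shrink $U$ so that $gU\cap U=\emptyset$ for all $1\neq g\in F$.

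\begin{Step}
For $x,gx\in U$, define $\omega(g,x)\in\Lambda$ by $\eta(gx)=\omega(g,x)\eta(x)$. Then $\omega$ is locally constant.
\end{Step}
The vector $\pi_x(v_h)\psi_x$ is an eigenvector at $h\eta(x)$. So $\omega(g,x)=h$ if and only if this vector is proportional to $\rho_g\psi_{gx}$. In the algebraic setting both vectors are locally constant in $x$. In the Hilbertian setting the condition says that their inner product is non-zero. In both cases it is an open condition on $x$.

\begin{Step}
The set $\eta(U)$ has non-empty interior.
\end{Step}
Let $y\in Y$. By minimality, the orbit of $y$ meets the domain of the eigenfield over $Y$. Hence $H'_y\cong H_x$ for some $x\in X$, and by minimality again we may take $x\in U$. Then $y\in\Lambda\eta(x)$. So $Y$ is covered by countably many translates of the compact set $\eta(U)$, and the Baire category theorem applies.

\smallskip
Choose a non-empty clopen set $V\subseteq\eta(U)$ and put $U_1=\eta\inv(V)$. Then $\eta\colon U_1\to V$ is a homeomorphism. By \eqref{orbits} and freeness, $(g,x)\mapsto(\omega(g,x),\eta(x))$ is a bijective functor from the reduction of $\Gamma\ltimes X$ to $U_1$ onto the reduction of $\Lambda\ltimes Y$ to $V$. It is a local homeomorphism since $\omega$ is locally constant. This completes the proof.
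\end{proof}

\section{Morita equivalence over a field}
In this section we work in the algebraic setting.

\begin{Def}[Seed]
A \emph{seed of level $r$} is a non-zero vector $\xi\in W_x(D)$, for some $x\in X$ and some $D$ with $2C_2D\leq s(r)$, such that $q_w\xi=\xi$ for some $w\colon\Lambda_r\to\Sigma$.
\end{Def}

\begin{Prop}\label{algebraicfield}
If there are seeds of arbitrarily large level, then there are eigenfields over both $X$ and $Y$.
\end{Prop}
\begin{proof}
By Lemma~\ref{growth}, we can choose a seed $\xi\in W_{x_0}(D)$ whose level $r_0$ is so large that Definition~\ref{dispersive} applies to all $r\geq r_0$, and that $2C_1C_2(r+2)\leq s(r)$ for all such $r$. Then
\[C_2\bigl(D+C_1(r+2)\bigr)\leq s(r)\qquad(r\geq r_0).\]
Regard $\xi$ as an element of $H$. The set $U$ of points $x$ with $\pi_x(q_w)\xi=\xi$ is a clopen neighborhood of $x_0$. Fix $x\in U$ and work in $H_x$.

We claim that for each $r\geq r_0$ there is $w_r\colon\Lambda_r\to\Sigma$ with $q_{w_r}\xi=\xi$. Suppose that this holds for $r$. The set of points with $r$-pattern $w_r$ is $s(r)$-separated. If $|h|\leq r+1$, then $e_{h,\sigma}\xi\in W_x(D+C_1(r+2))$. So $e_{h,\sigma}\xi\in\{0,\xi\}$ by Lemma~\ref{nosplit}. As $\sum_\sigma e_{h,\sigma}=p$, for each such $h$ there is a $\sigma$ with $e_{h,\sigma}\xi=\xi$. This defines $w_{r+1}$.

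Now let $Z\subseteq Y$ be any clopen set. Applying Lemma~\ref{nosplit} with $r$ large shows that $q_Z\xi\in\{0,\xi\}$. Thus the constant map $x\mapsto\xi$ is an eigenfield on $U$.

In particular, $H_x\cong H'_y$ for some $x$ and $y$, and so $H'_y$ contains a $\Gamma$-eigenvector. This vector has finite support and is fixed by a pattern idempotent of $X$ of every radius. It is therefore a seed of every sufficiently large level for the exchanged pair of actions. Hence there is also an eigenfield over $Y$.
\end{proof}

To find seeds, we must bound the propagation of $q_w$. A product of $N$ commuting idempotents can, a priori, have propagation linear in $N$. Over a hyperbolic group it does not.

\begin{Lemma}\label{hyperbolic}
Suppose that $\Gamma$ is hyperbolic. There is a constant $C$, depending only on $\Gamma$ and $n$, with the following property. If $e_1,\ldots,e_N\in M_n(K(\Gamma\ltimes X))$ are commuting idempotents of propagation at most $R$, where $R\geq1$ is an integer, then
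\[|e_1\cdots e_N|_\Gamma\leq CR^2N^{\log_32}.\]
\end{Lemma}
\begin{proof}
View each orbit as the vertex set of a copy of the Cayley graph, whose triangles are $\delta$-slim. For $T\subseteq\{1,\ldots,N\}$, put $e_T=\prod_{j\in T}e_j$. Let $\Delta(k)$ be the largest propagation of an $e_T$ with $|T|\leq k$. Then $\Delta(k)\leq kR$ and $\Delta(2k)\leq2\Delta(k)$. We shall find an integer $b$, depending only on $\Gamma$ and $n$, such that
\begin{equation}\label{recursion}
\Delta(3k)\leq2\Delta(k)+4\delta\qquad(k\geq bR).
\end{equation}
Iteration then gives $\Delta(3^jbR)\leq2^j(bR^2+4\delta)$, and the lemma follows on taking $j=\lceil\log_3N\rceil$.

Suppose that $\Delta(3k)>2\Delta(k)+4\delta$. Then there are points $z,z'$ in one orbit with $\dist(z,z')>2\Delta(k)+4\delta$, and a matrix coefficient $\mu$ from some $\delta_{z,i}$ to some $\delta_{z',i'}$, such that $\mu(e_T)\neq0$ for some $T$ with $|T|\leq3k$. Take $T$ minimal under inclusion. Necessarily $|T|>2k$. Choose $k$ disjoint pairs in $T$, and let $T_0$ consist of the remaining elements, so that $1\leq|T_0|\leq k$.

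Let $I,J$ range over the $2^k$ sets containing exactly one element from each pair. By minimality of $T$, we have $\mu(e_Je_{T_0}e_I)\neq0$ precisely when $I$ and $J$ are disjoint. So these numbers form an invertible matrix. Let $B,B'$ be the balls of radius $\Delta(k)$ about $z,z'$. The vectors $e_I\delta_{z,i}$ are supported in $B$, and the $\delta_{z',i'}$-coefficient of $e_J\xi$ depends only on the restriction of $\xi$ to $B'$. Therefore, the block of $e_{T_0}$ from $B$ to $B'$ has rank at least $2^k$.

On the other hand, let $m$ be the midpoint of a geodesic from $z$ to $z'$. Since quadrilaterals are $2\delta$-slim and $m$ is at distance more than $2\delta$ from $B\cup B'$, every geodesic from $B$ to $B'$ passes within $2\delta$ of $m$. A point of a geodesic lies within $\delta\log_2\ell+1$ of any path of length $\ell\geq 1$ with the same endpoints~\cite[III.H.1.6]{BH}. Hence any sequence of points that goes from $B$ to $B'$ in at most $k$ steps of length at most $R$ has a term within
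\[t=R+\delta\log_2(kR)+2\delta+1\]
of $m$. Let $\Pi$ be the coordinate projection onto the span of the $\delta_{z'',j}$ with $\dist(z'',m)\leq t$ and $j\leq n$. Insert $1-\Pi$ before, between and after the factors of $e_{T_0}$. This changes the operator by one of rank at most $(k+1)\operatorname{rank}\Pi$, and makes the block from $B$ to $B'$ vanish. We conclude that
\[2^k\leq(k+1)\,n\,|\Gamma_1|^{t+1}.\]
If $k\geq bR$, then the right hand side is at most $|\Gamma_1|^{k/b}$ times a fixed polynomial in $k$. For $b$ large enough this is a contradiction, and \eqref{recursion} follows.
\end{proof}

We can now prove the first of our main results.

\begin{Thm}\label{moritathm}
Let $\Gamma$ and $\Lambda$ be infinite finitely generated groups, at least one of which is hyperbolic or has subexponential growth. Let $X$ and $Y$ be minimal dispersive actions of $\Gamma$ and $\Lambda$, and let $K$ be any field. Then the rings $K(\Gamma\ltimes X)$ and $K(\Lambda\ltimes Y)$ are Morita equivalent if and only if the actions are Kakutani equivalent.
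\end{Thm}
\begin{proof}
Sufficiency was noted in Section~\ref{secalg}. Conversely, Morita equivalent unital rings are stably isomorphic~\cite{Stephenson}. Both algebras have center $K$, by the description of the center in~\cite{St}, and so a stable isomorphism is semilinear with respect to an automorphism of $K$. Applying the inverse automorphism to coefficients, we may assume that it is linear. We are then in the situation of Section~\ref{seccompare}.

After exchanging the actions if necessary, either $\Lambda$ has subexponential growth, or $\Lambda$ has exponential growth and $\Gamma$ is hyperbolic. For each $r$, choose $w\colon\Lambda_r\to\Sigma$ with $q_w\neq0$. In the first case, $|q_w|_\Gamma=O(|\Lambda_r|)$ by Lemma~\ref{lengths}. In the second, $|q_w|_\Gamma=O(r^2|\Lambda_r|^{\log_32})$ by Lemmas~\ref{lengths} and~\ref{hyperbolic}. In both cases, $|q_w|_\Gamma=o(s(r))$ by Lemma~\ref{growth}. So, for large $r$, any non-zero vector of the form $q_w\delta_{x,i}$ is a seed of level $r$. Propositions~\ref{algebraicfield} and~\ref{equivalence} complete the proof.
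\end{proof}

\section{Isomorphisms of complex $*$-algebras}
In the Hilbertian setting an approximate seed is enough, and such seeds exist under a much weaker geometric hypothesis. It is a quantitative form of property~A; compare~\cite{Nowak}.

\begin{Def}[Subexponential profile]
Equip $\Gamma$ with its word metric. For $R\geq1$, let $F(R)$ be the least positive integer, possibly $\infty$, for which there are unit vectors $\varphi_g\in\ell^2(\Gamma)$, for $g\in\Gamma$, such that:
\begin{enumerate}
\item $\varphi_g$ is supported in the ball of radius $F(R)$ about $g$;
\item $\|\varphi_g-\varphi_{g'}\|\leq\dist(g,g')/R$.
\end{enumerate}
We say that $\Gamma$ has \emph{subexponential profile} if $\liminf_{R\to\infty}R\inv\log F(R)=0$.
\end{Def}

\begin{Example}[Finite Assouad--Nagata dimension]\label{nagata}
Suppose that there are constants $C,m$ such that, for each $t\geq1$, the group can be partitioned into sets of diameter at most $Ct$, with each ball of radius $t$ meeting at most $m$ of them. Choose a point in each part $P$, and place there the value $\max\{0,t-\dist(g,P)\}$. The resulting vector has norm at least $t$ and is a $\sqrt{2m}$-Lipschitz function of $g$. Normalizing it shows that $F(R)=O(R)$.

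Such partitions exist for polycyclic groups and cocompact lattices in connected Lie groups~\cite{HP}. They exist for all irreducible lattices in higher rank semisimple Lie groups, since these are undistorted~\cite{LMR}. They also exist for Coxeter groups~\cite{DJ} and mapping class groups~\cite{Hume}, which embed quasi-isometrically in finite products of trees.
\end{Example}

\subsection{Approximate seeds}
Assume in this subsection that we are in the Hilbertian setting and that both groups have exponential growth. Fix $\gamma>0$ with $s(r)\geq e^{\gamma r}$ for large $r$, and put $\beta=1-\kappa/4$. For $w\colon\Lambda_r\to\Sigma$, define
\[M_w=\frac1{|\Lambda_r|}\sum_{h\in\Lambda_r}e_{h,w(h)}.\]
This is a positive contraction with $|M_w|_\Gamma\leq C_1(r+1)$. As a function on $Y$, it gives the proportion of places at which the $r$-pattern agrees with $w$. Let $Q_w$ be the set on which this proportion exceeds $1-\kappa/2$. The patterns of two points of $Q_w$ differ in fewer than $\kappa|\Lambda_r|$ places. Hence $Q_w$ is $s(r)$-separated for large $r$.

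\begin{Def}[Approximate seed]
An \emph{approximate seed of level $r$} is a unit vector $\xi\in W_x(D)$, for some $x\in X$ and $D\leq e^{\gamma r/2}$, such that $\langle M_w\xi,\xi\rangle\geq\beta$ for some $w\colon\Lambda_r\to\Sigma$.
\end{Def}

\begin{Lemma}\label{localization}
If $\Gamma$ has subexponential profile, then there are approximate seeds of arbitrarily large level.
\end{Lemma}
\begin{proof}
Fix $R$ with $F(R)<\infty$, and transport the vectors $\varphi_g$ isometrically to an orbit $\Gamma x$. Define an isometry $J\colon H_x\to H_x\otimes\ell^2(\Gamma x)$ by $J\delta_{z,i}=\delta_{z,i}\otimes\varphi_z$, and put $\partial a=Ja-(a\otimes1)J$. Then
\[\partial(ab)=(\partial a)b+(a\otimes1)\partial b,\qquad\|\partial(fu_g\otimes e_{ij})\|\leq\|f\|_\infty|g|/R.\]
The second formula shows that, for each $a\in\mathbb A$, the number $R\|\partial a\|$ is bounded independently of $R$ and $x$. Now $e_{h,\sigma}$ is a product of $2|h|+1$ contractions from a fixed finite set. So the first formula gives a constant $C_3$, independent of $R$ and $x$, with
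\[\|\partial M_w\|\leq C_3(r+1)/R\qquad(w\colon\Lambda_r\to\Sigma).\]

Let $r=\lfloor\kappa R/(4C_3)\rfloor-1$. By hypothesis, there are arbitrarily large $R$ for which $F(R)\leq e^{\gamma r/2}$. For such an $R$, choose $w$ with $q_w\neq0$, a point $x$, and a unit vector $\zeta\in H_x$ with $q_w\zeta=\zeta$. Then $M_w\zeta=\zeta$, and so
\[\langle(M_w\otimes1)J\zeta,J\zeta\rangle\geq1-\|\partial M_w\|\geq\beta.\]
Write $J\zeta=\sum_z\zeta_z\otimes\delta_z$. We have $\zeta_z\in W_z(F(R))$ and $\sum_z\|\zeta_z\|^2=1$. Therefore, some non-zero $\zeta_z$ satisfies $\langle M_w\zeta_z,\zeta_z\rangle\geq\beta\|\zeta_z\|^2$. Its normalization is an approximate seed.
\end{proof}

\begin{Prop}\label{hilbertfield}
If there are approximate seeds of arbitrarily large level, then there are eigenfields over both $X$ and $Y$.
\end{Prop}
\begin{proof}
Choose an approximate seed $\xi\in W_{x_0}(D)$, with pattern $w$, of a level $r_0$ so large that for all $r\geq r_0$ Definition~\ref{dispersive} applies and
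\begin{gather}
C_2\bigl(e^{\gamma r_0/2}+C_1(r+1)^3+C_1(r+2)\bigr)\leq s(r),\label{room}\\
3\beta^r\leq\kappa/4,\qquad9\beta^{2r}|\Sigma|<1.\label{small}
\end{gather}
Regard $\xi$ as an element of $H$. Let $U$ be the clopen neighborhood of $x_0$ on which $\langle\pi_x(M_w)\xi,\xi\rangle\geq\beta$. Fix $x\in U$ and work in $H_x$. Put $D_{r_0}=D$ and $D_{r+1}=D_r+C_1r(r+1)$, so that $D_r\leq D+C_1r^3$. Starting from $\xi_{r_0}=\xi$ and $w_{r_0}=w$, we construct unit vectors $\xi_r\in W_x(D_r)$ and patterns $w_r\colon\Lambda_r\to\Sigma$ with $\langle M_{w_r}\xi_r,\xi_r\rangle\geq\beta$.

Given $\xi_r$ and $w_r$, write $M=M_{w_r}$ and $Q=Q_{w_r}$. Jensen's inequality gives $\|M^r\xi_r\|^2=\langle M^{2r}\xi_r,\xi_r\rangle\geq\beta^{2r}$. On the other hand, the definition of $Q$ gives $\|(1-q_Q)M^r\xi_r\|\leq(1-\kappa/2)^r\leq\beta^{2r}$. Hence the unit vector
\[\xi_{r+1}=M^r\xi_r/\|M^r\xi_r\|\in W_x(D_{r+1})\]
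is fixed by $p$ and satisfies
\begin{equation}\label{leak}
\|\xi_{r+1}-q_Q\xi_{r+1}\|\leq\beta^r.
\end{equation}
By \eqref{room}, Lemma~\ref{nosplit} applies to $\xi_{r+1}$ and to each $e_{h,\sigma}$ with $|h|\leq r+1$. For fixed $h$, the vectors $e_{h,\sigma}\xi_{r+1}$ are orthogonal with sum $\xi_{r+1}$. By \eqref{small}, they cannot all have norm at most $3\beta^r$. So there is a $\sigma$ with $\|\xi_{r+1}-e_{h,\sigma}\xi_{r+1}\|\leq3\beta^r$, and it is unique because $3\beta^r\leq 1/4$. Call it $w_{r+1}(h)$. Averaging over $h$ yields
\begin{equation}\label{almostfixed}
\|\xi_{r+1}-M_{w_{r+1}}\xi_{r+1}\|\leq3\beta^r\leq\kappa/4,
\end{equation}
and so the construction continues.

It follows from \eqref{almostfixed} that $\|\xi_{r+1}-M_{w_{r+1}}^{r+1}\xi_{r+1}\|\leq3(r+1)\beta^r$, whence
\[\|\xi_{r+2}-\xi_{r+1}\|\leq6(r+1)\beta^r.\]
Thus the $\xi_r$ converge, uniformly in $x\in U$, to a unit vector $\psi_x$ fixed by $p$. By induction, $\xi_r$ and $w_r$ are locally constant functions of $x$. So $x\mapsto\psi_x$ is continuous.

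Let $Z\subseteq Y$ be clopen. For large $r$ we have $C_2(D_{r+1}+|q_Z|_\Gamma)\leq s(r)$. Then \eqref{leak} and Lemma~\ref{nosplit} show that $q_Z\xi_{r+1}$ is within $3\beta^r$ of either $0$ or $\xi_{r+1}$. In the limit, $q_Z\psi_x\in\{0,\psi_x\}$. We have obtained an eigenfield over $X$.

Finally, we now know that some $H'_y$ is isomorphic to some $H_x$, and so contains a $\Gamma$-eigenvector of norm one. Choose a sufficiently good finitely supported approximation to it, by truncating and normalizing. This one vector is an approximate seed of every sufficiently large level for the exchanged pair of actions. Hence there is also an eigenfield over $Y$.
\end{proof}

\subsection{The rigidity theorem}

\begin{Thm}\label{starthm}
Let $\Gamma$ and $\Lambda$ be infinite finitely generated groups, at least one of which has subexponential profile. Let $X$ and $Y$ be minimal dispersive actions of $\Gamma$ and $\Lambda$. Then $\CC(\Gamma\ltimes X)$ and $\CC(\Lambda\ltimes Y)$ are stably $*$-isomorphic if and only if the actions are Kakutani equivalent.
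\end{Thm}
\begin{proof}
Only necessity remains to be proved. If either group has subexponential growth, then Theorem~\ref{moritathm} applies. Otherwise, we may assume that $\Gamma$ has subexponential profile, and apply Lemma~\ref{localization} and Propositions~\ref{hilbertfield} and~\ref{equivalence} in turn.
\end{proof}

\begin{Cor}
If the algebras in Theorem~\ref{moritathm} are Morita equivalent, or those in Theorem~\ref{starthm} are stably $*$-isomorphic, then $\Gamma$ and $\Lambda$ are quasi-isometric. In particular, let $d\geq3$. If a minimal dispersive action of a finitely generated group $\Lambda$ has the same complex $*$-algebra as one of $SL_d(\mathbb Z)$, then the quotient of $\Lambda$ by some finite normal subgroup is commensurable with $SL_d(\mathbb Z)$.
\end{Cor}
\begin{proof}
The first statement follows from~\cite{Li}. The second then follows from Example~\ref{nagata} and the quasi-isometric rigidity of $SL_d(\mathbb Z)$~\cite{Eskin}.
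\end{proof}

Our proofs show that a stable isomorphism as in the two theorems carries orbit modules to orbit modules. We close by showing that this requires some hypothesis on the actions beyond freeness and minimality.

\begin{Example}[The lamplighter group]
Let $L=\bigoplus_{\mathbb Z}\mathbb Z/2\mathbb Z$ and $\Gamma=L\rtimes\mathbb Z$. This group embeds quasi-isometrically in a product of two trees, and so has subexponential profile. Let $X_0$ be an infinite minimal subshift over $\mathbb Z$, and put $X=\{0,1\}^{\mathbb Z}\times X_0$. Let $L$ flip the coordinates of the first factor, and let $\mathbb Z$ shift both factors. The action is free and minimal, and
\[\CC(\Gamma\ltimes X)\cong\Bigl(\bigotimes_{\mathbb Z}M_2(\CC)\otimes\CC X_0\Bigr)\rtimes\mathbb Z.\]
Conjugating every factor $M_2(\CC)$ by the normalized Hadamard matrix defines a $*$-automorphism $\alpha$. It sends the function $x\mapsto(-1)^{x_j}$ to the $j$-th flip. A common eigenvector of all the flips has constant absolute value along each of the infinite $L$-orbits, and so there is none in $H_x$. Thus twisting an orbit module by $\alpha$ produces a simple module that is not spectral.
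\end{Example}

\end{document}
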